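\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\bRic}{\mathbf{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
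\numberwithin{equation}{section}

\begin{document}

\title[Limits of the connection Laplacian spectra]{Limits of the connection Laplacian spectra under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the connection Laplacian on vector fields under noncollapsed Gromov--Hausdorff convergence with Ricci curvature bounded below by $K$. Its spectrum is not continuous. We prove that, along a subsequence, the operators converge to the connection Laplacian of the limit space plus a nonnegative potential $V$. For a smooth limit metric $g$ we determine the possible potentials: they are exactly the tensors with $0\le V\le\Ric_g-Kg$ and $2V\le(\tr V)g$. Hence the spectrum is continuous at $g$ if and only if $\Ric_g-Kg$ has rank at most one. In contrast, the spectrum of the $\rho$-connection Laplacian is continuous at every smooth limit.
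\end{abstract}

\maketitle

\section{Introduction}

Burago, Ivanov, Kurylev and Lu \cite{BIKL} approximated the spectrum of a connection Laplacian by that of an averaging operator, the \emph{$\rho$-connection Laplacian}, and by that of its discretization. Their aim is a notion of Laplacian that makes sense on singular spaces and is stable under approximation. Their estimates, however, require two-sided curvature bounds. For functions, a lower Ricci bound is enough for the spectrum to be continuous in the measured Gromov--Hausdorff topology \cite{CC3}. For noncollapsing sequences with a two-sided Ricci bound, Honda \cite{H17} proved the continuity of two other spectra: those of the Hodge Laplacian on $1$-forms and of the connection Laplacian on tensors. Recently he removed the upper bound for the Hodge Laplacian \cite{H26}, answering a part of a question from \cite{H17}. Under a lower sectional curvature bound, the Hodge spectrum is now known to be continuous in all degrees \cite{GT,Leb}.

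Here we settle the same problem for the connection Laplacian on $1$-forms or, equivalently, on vector fields. The answer is different. A zero-order term appears in the limit, and for smooth limits we find all the terms that can appear.

\medskip
Fix $n\ge2$ and $K\in\R$. We call a sequence of closed connected Riemannian $n$-manifolds $M_i$ \emph{$K$-admissible with limit $X$} if
$$
 \Ric_{M_i}\ge K-o(1),\qquad \inf_i\vol(M_i)>0,
$$
and $M_i$ converges to a compact space $X$ in the Gromov--Hausdorff sense. For a vector field $u$ on $X$, consider the connection energy and the Hodge energy
$$
 Q(u)=\int|\nabla u|^2,\qquad H(u)=\int|du^\flat|^2+(\dv u)^2 .
$$
The same energies on $M_i$ are denoted by $Q_i$ and $H_i$. On $X$ we use Gigli's calculus \cite{G}. It provides a Sobolev space $\cH$ of vector fields and a measure-valued Ricci tensor $\bRic$, which are the usual ones if $X$ is smooth. Let $\la_k(M_i)$ and $\la_k(X)$ be the $k$-th eigenvalues of the connection Laplacians, that is, of the forms $Q_i$ and $Q$.

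By a \emph{potential} on $X$ we mean a symmetric bilinear map $V$ from $\cH\times\cH$ to finite signed measures such that $V(fu,v)=fV(u,v)$ for all $f$ in the algebra $\cA$ of test functions described in Section~\ref{sec:general}. We denote by $\la_k(X,V)$ the $k$-th eigenvalue of $\nabla^*\nabla+V$, that is, of the form $Q(u)+V(u,u)(X)$.

\begin{theorem}\label{t:general}
Let $M_i$ be $K$-admissible with limit $X$. After passing to a subsequence, there is a potential $V$ on $X$ with
\be\label{e:Vbound}
 0\le V(u,u)\le \bRic(u,u)-K|u|^2\vol ,\qquad u\in\cH,
\ee
such that the forms $Q_i$ $\Gamma$-converge to the form of $\nabla^*\nabla+V$, and
$$
 \la_k(M_i)\to\la_k(X,V)\quad\text{for every }k .
$$
The equality $\la_k(X,V)=\la_k(X)$ holds for all $k$ if and only if $V=0$.
\end{theorem}

In particular, the spectra do converge to that of $X$ whenever the possibly singular limit is Einstein with constant $K$.

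Our main result describes the potentials when the limit is a closed Riemannian manifold $(M,g)$ with $\Ric_g\ge Kg$. Let $\cV(g,K)$ be the set of bounded measurable symmetric $2$-tensors $V$ on $M$ such that, almost everywhere,
\be\label{e:class}
 0\le V\le\Ric_g-Kg\qquad\text{and}\qquad 2V\le(\tr V)\,g .
\ee

\begin{theorem}\label{t:smooth}
\begin{enumerate}
\item If $X=(M,g)$ in Theorem \ref{t:general}, then $V\in\cV(g,K)$.
\item Conversely, every $V\in\cV(g,K)$ is the potential of a $K$-admissible sequence $(M,g_i)$ such that $g_i\to g$ uniformly.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:rank}
The convergence $\la_k(M_i)\to\la_k(M,g)$ holds for all $k$ and all $K$-admissible sequences with limit $(M,g)$ if and only if $\Ric_g-Kg$ has rank at most one at every point.
\end{corollary}

\begin{remark}
On the round sphere $S^n$, take $V=\tau g$ with $0<\tau<n-1$ and $K=n-1-\tau$. We obtain metrics of positive Ricci curvature that converge uniformly to the round one, while the whole spectrum is shifted by $\tau$ in the limit. For $K=0$, the possible limits of $\la_1$ fill the interval $[1,n]$. A lower bound for sectional curvature does not restore continuity, see Remark \ref{r:convex}.
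\end{remark}

\smallskip
Our last result concerns the operators of \cite{BIKL}. On the tangent bundle, the $\rho$-connection Laplacian is
\be\label{e:rho}
 \Delta^\rho u(x)=\frac{2(n+2)}{\nu_n\rho^{n+2}}\int_{B_\rho(x)}\big(u(x)-P_{xy}u(y)\big)\,dy .
\ee
Here $\nu_n$ is the volume of the Euclidean unit ball, and $P_{xy}$ is the parallel transport along the minimizing geodesic from $y$ to $x$. This geodesic is unique for almost all $(x,y)$, so \eqref{e:rho} makes sense for every $\rho>0$. Let $\wt\la_k(M,\rho)$ be the $k$-th min-max value of $\Delta^\rho$.

\begin{theorem}\label{t:rho}
Let $M_i$ be $K$-admissible with a smooth limit $M$, and let $\rho<r_{inj}(M)$. Then $\wt\la_k(M_i,\rho)\to\wt\la_k(M,\rho)$ for every $k$.
\end{theorem}

\begin{remark}
Together with \cite[Theorem 1]{BIKL}, our theorems give, along the subsequence,
$$
 \lim_{\rho\to0}\lim_{i\to\infty}\wt\la_k(M_i,\rho)=\la_k(M),\qquad
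 \lim_{i\to\infty}\lim_{\rho\to0}\wt\la_k(M_i,\rho)=\la_k(M,V).
$$
So the approximation in \cite{BIKL} cannot be made uniform under bounds on the diameter, the volume and the Ricci curvature from below. The obstruction is exactly $V$, and it is the averaging operator that has the stable spectrum.
\end{remark}

The potential is created by Ricci curvature concentrating on a set of small capacity. It is a relative of the ``strange term'' of Cioranescu and Murat \cite{CM}, and the mechanism is an Aharonov--Bohm effect, as in the work of Christ and Fu \cite{CF} on magnetic operators. That the Bochner formula ignores the curvature of a piecewise flat space goes back to Cheeger \cite{Ch}. The tensors with $0\le 2V\le(\tr V)g$ are the Ricci contractions of the curvature tensors in Petrunin's work on polyhedral approximation \cite{P}. Patching local changes of the Ricci tensor is in the spirit of Lohkamp \cite{Lo}. A loss of Hessian energy along a collapsing sequence was observed by Ambrosio and Honda \cite{AH}. We do not treat collapse, and Theorems \ref{t:smooth} and \ref{t:rho} are proved for smooth limits only. For singular $X$, Theorem \ref{t:general} relies on \cite{H26}.

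\medskip
Section \ref{sec:general} contains the general setup and the proof of Theorem \ref{t:general}. The first part of Theorem \ref{t:smooth} is proved in Section \ref{sec:smooth}, and the second part, with Corollary \ref{c:rank}, in Section \ref{sec:conc}. Theorem \ref{t:rho} is proved in Section \ref{sec:rho}.

\section{General Gromov--Hausdorff setup}\label{sec:general}

Let $M_i$ be $K$-admissible with limit $X$, with the convergence realized in a compact metric space. The volume measures converge to the $n$-dimensional Hausdorff measure $\vol$ of $X$ \cite{CC1}, and $X$ is an $\mathrm{RCD}(K,n)$ space. The Bochner formula and a pointwise inequality give
\be\label{e:bochner}
 H_i(u)=Q_i(u)+\int\Ric_{M_i}(u,u),\qquad H_i(u)\le nQ_i(u).
\ee
The space $\cH$ is the closure of the test vector fields on $X$ in the norm $(\|u\|_{L^2}^2+H(u))^{1/2}$. By \cite[Section 3.6]{G}, for $u,v\in\cH$ and test functions $f$,
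\be\label{e:gigli}
 H(u)=Q(u)+\bRic(u,u)(X),\qquad \bRic(fu,v)=f\,\bRic(u,v),
\ee
and $\bRic(u,u)\ge K|u|^2\vol$. Since $X$ is noncollapsed, $\dv=\tr\nabla$ \cite{Han}. Hence $H\le nQ$ also on $X$, and $\cH$ is the form domain of Gigli's connection Laplacian.

We use strong ($\to$) and weak ($\rightharpoonup$) $L^2$-convergence of tensor fields on varying spaces, see \cite{H15,AH}. The usual rules hold. Bounded sequences have weakly convergent subsequences, and norms are weakly lower semicontinuous. Pairings of a strongly and a weakly convergent sequence converge. Both kinds of convergence are preserved by products with uniformly bounded, strongly convergent sequences.

Let $\cA$ be the algebra of functions $f=\Phi(\phi^1,\dots,\phi^m)$, where $\Phi$ is smooth and $\phi^a$ are Laplace eigenfunctions of $X$. It consists of test functions and is dense in $C(X)$ and in $H^1(X)$. If $X$ is smooth, then $\cA=C^\infty(X)$, because finitely many eigenfunctions embed $X$. By \cite{CC3}, each $\phi^a$ is a limit of linear combinations $\phi^a_i$ of eigenfunctions of $M_i$ whose eigenvalues tend to that of $\phi^a$. We put $f_i=\Phi(\phi^1_i,\dots,\phi^m_i)$. By \cite{CC3,H15,AH}:
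\begin{itemize}
\item $f_i\to f$ uniformly;
\item $\nabla f_i\to\nabla f$ and $\Delta f_i\to\Delta f$, and these sequences are uniformly bounded;
\item $\Hess f_i\rightharpoonup\Hess f$, and $\Delta f_i$ is bounded in $H^1$.
\end{itemize}

We say that vector fields $u_i$ on $M_i$ have \emph{bounded energy} if $\|u_i\|_{L^2}^2+Q_i(u_i)$ is bounded. By \eqref{e:bochner}, one may replace $Q_i$ by $H_i$ in this definition.

\begin{proposition}[{Honda \cite[Theorems 1.1 and 2.11, Corollary 1.3]{H26}}]\label{p:honda}
The inclusion $\cH\subset L^2$ is compact, and the following hold.
\begin{enumerate}
\item If $u_i$ has bounded energy, then a subsequence converges strongly to some $u\in\cH$, and $H(u)\le\liminf H_i(u_i)$ along it.
\item For every $u\in\cH$ there are $u_i\to u$ with $H_i(u_i)\to H(u)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{l:weak}
If $u_i\to u$ with bounded energy, then $\nabla u_i\rightharpoonup\nabla u$.
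\end{lemma}

\begin{proof}
For $f,g,h\in\cA$, the definition of the covariant derivative on $X$ reads
$$
 \int h\langle\nabla_{\nabla f}u,\nabla g\rangle
 =-\int\langle u,\nabla g\rangle\dv(h\nabla f)-\int h\Hess g(\nabla f,u).
$$
The same identity holds on $M_i$ for $u_i,f_i,g_i,h_i$, and its right-hand side passes to the limit. The tensors $h\nabla f\otimes\nabla g$ span a dense subspace of $L^2$, so every weak limit of $\nabla u_i$ equals $\nabla u$.
\end{proof}

We use the same letter for a quadratic form and for its bilinear form.

\begin{lemma}\label{l:gamma}
After passing to a subsequence, there is a closed form $Q_\infty$ on $L^2(TX)$ with discrete spectrum $\mu_k=\lim\la_k(M_i)$ and the following properties.
\begin{enumerate}
\item If $u_i\to u$, then $Q_\infty(u)\le\liminf Q_i(u_i)$.
\item If $Q_\infty(u)<\infty$, then there are $u_i\to u$ with $Q_i(u_i)\to Q_\infty(u)$. We call such a sequence \emph{optimal}.
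\item If $u_i\to u$ is optimal and $v_i\to v$ has bounded energy, then $Q_i(u_i,v_i)\to Q_\infty(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{p:honda}(2) and the min-max formula, $\la_k(M_i)$ is bounded for each $k$. Pass to a subsequence along which $\la_k(M_i)\to\mu_k$ and orthonormal eigenfields $e_{k,i}$ converge strongly to $e_k\in\cH$, for all $k$. The $e_k$ are orthonormal and $H(e_k)\le n\mu_k$. Hence $\mu_k\to\infty$, by compactness of $\cH\subset L^2$.

For $u\in\cH$, take $u_i\to u$ with $Q_i(u_i)\le C$. Passing to the limit in
$$
 \|u_i\|_{L^2}^2-\sum_{k\le m}\langle u_i,e_{k,i}\rangle_{L^2}^2\le \frac C{\la_{m+1}(M_i)}
$$
shows that $u$ lies in the closed span of the $e_k$. Thus they form a basis of $L^2(TX)$. Define $Q_\infty(u)=\sum_k\mu_k\langle u,e_k\rangle_{L^2}^2$. Then (1) is Fatou's lemma. For (2), take $u_i=\sum_{k\le m(i)}\langle u,e_k\rangle_{L^2}e_{k,i}$ with $m(i)\to\infty$ slowly. For (3), apply (1) to $u_i+tv_i$ and let $t\to0$ from both sides.
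\end{proof}

Properties (1) and (2) are the $\Gamma$-convergence asserted in Theorem \ref{t:general}, cf.\ \cite{KS}.

\begin{lemma}\label{l:local}
The domain of $Q_\infty$ is $\cH$. For $u,v\in\cH$ and $f\in\cA$, the form $D=Q_\infty-Q$ satisfies
\be\label{e:D}
 0\le D(u,u)\le\bRic(u,u)(X)-K\|u\|_{L^2}^2,\qquad D(fu,v)=D(u,fv).
\ee
\end{lemma}

\begin{proof}
If $Q_\infty(u)<\infty$, apply Proposition \ref{p:honda}(1) and Lemma \ref{l:weak} to an optimal sequence. This gives $u\in\cH$ and $Q(u)\le Q_\infty(u)$. If $u\in\cH$, take $u_i$ from Proposition \ref{p:honda}(2). By \eqref{e:bochner},
$$
 Q_\infty(u)\le\liminf Q_i(u_i)\le H(u)-K\|u\|_{L^2}^2 .
$$
With \eqref{e:gigli}, this proves the two inequalities.

Now let $u_i\to u$ and $v_i\to v$ be optimal. By the Leibniz rule,
$$
 Q_i(f_iu_i,v_i)-Q_i(u_i,f_iv_i)
 =\int\langle\nabla f_i\otimes u_i,\nabla v_i\rangle-\langle\nabla u_i,\nabla f_i\otimes v_i\rangle .
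$$
The left-hand side tends to $Q_\infty(fu,v)-Q_\infty(u,fv)$ by Lemma \ref{l:gamma}(3). The right-hand side tends to $Q(fu,v)-Q(u,fv)$ by Lemma \ref{l:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
A strictly positive $f\in\cA$ equals $h^2$ for some $h\in\cA$, and then $D(fu,u)=D(hu,hu)\ge0$. So $f\mapsto D(fu,u)$ extends to a positive functional on $C(X)$. By polarization we obtain measures $V(u,v)$ with $\int f\,dV(u,v)=D(fu,v)$. By \eqref{e:D}, $V$ is a potential, and $Q_\infty(u)=Q(u)+V(u,u)(X)$. Applying the upper bound in \eqref{e:D} to $hu$ and using \eqref{e:gigli}, we get \eqref{e:Vbound}. Lemma \ref{l:gamma} gives the convergence statements.

Suppose that $\mu_k=\la_k(X)$ for all $k$. By the variational formula for sums of eigenvalues,
$$
 \sum_{k\le m}\la_k(X)\le\sum_{k\le m}Q(e_k)=\sum_{k\le m}\mu_k-\sum_{k\le m}D(e_k,e_k).
$$
Hence $D(e_k,e_k)=0$ for all $k$. Since $0\le D\le Q_\infty$ and the $e_k$ span a core of $Q_\infty$, we get $D=0$ and $V=0$.
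\end{proof}

\section{Smooth limits}\label{sec:smooth}

In this section $X=(M,g)$ is smooth, and we prove Theorem \ref{t:smooth}(1). By \eqref{e:D}, the form $D$ is given by a bounded operator on $L^2(TM)$ that commutes with multiplication by smooth functions. So $V$ is a bounded measurable tensor with $0\le V\le\Ric_g-Kg$. It remains to prove the trace inequality. The idea is that $n-1$ vectors of an orthonormal frame determine the last one at no extra cost in energy.

For an $n\times(n-1)$ matrix $A$, let $s(A)=\min_{|v|=1}|Av|$. If $s(A)>0$, let $\nu(A)$ be the positively oriented unit normal to the columns of $A$, and put $\Psi(A)=s(A)\nu(A)$. Otherwise put $\Psi(A)=0$.

\begin{lemma}\label{l:psi}
The map $\Psi$ is $SO(n)$-equivariant and $1$-Lipschitz with respect to the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
Equivariance is clear. Consider a segment in the space of matrices. If it contains a matrix with $s=0$, the claim follows because $|\Psi|=s$ is $1$-Lipschitz. Otherwise $\nu$ is smooth along the segment. At a point where $s$ is differentiable, we have $\dot s=\langle\dot Av,Av/|Av|\rangle$ for a minimizing unit vector $v$. Hence $\dot s^2\le|\dot A|^2-|\dot A^*\nu|^2$. Differentiating $A^*\nu=0$ and noting that $\dot\nu$ lies in the image of $A$, we get $s|\dot\nu|\le|\dot A^*\nu|$. Therefore $|\dot\Psi|^2=\dot s^2+s^2|\dot\nu|^2\le|\dot A|^2$.
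\end{proof}

\begin{lemma}\label{l:loc}
Let $f\in C^\infty(M)$, and let $u_i\to u$ with bounded energy. Then
$$
 \liminf\int f_i^2|\nabla u_i|^2\ge\int f^2\big(|\nabla u|^2+V(u,u)\big).
$$
If $u_i$ is optimal, the limit exists and equality holds.
\end{lemma}

\begin{proof}
Put $I_i=2\int f_i\langle\nabla f_i\otimes u_i,\nabla u_i\rangle$. Then
$$
 \int f_i^2|\nabla u_i|^2=Q_i(f_iu_i)-I_i-\int|\nabla f_i|^2|u_i|^2=Q_i(u_i,f_i^2u_i)-I_i .
$$
By Lemma \ref{l:weak}, $I_i$ converges to the same expression on $M$. Apply Lemma \ref{l:gamma}(1) to the first formula and Lemma \ref{l:gamma}(3) to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}(1)]
Let $p$ be a Lebesgue point of $V$, let $p_i\to p$, and let $3r<r_{inj}(M)$. Take an orthonormal basis of $T_pM$. Extend it to smooth fields $e_1,\dots,e_n$ on $M$ that are orthonormal on $B_r(p)$ and satisfy $\nabla e_j(p)=0$. Let $u_{j,i}\to e_j$ be optimal sequences, $j\ge2$.

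For large $i$, there are homeomorphisms $M_i\to M$ that are $o(1)$-Gromov--Hausdorff approximations, see \cite[Appendix 1]{CC1} and \cite{KM}. Hence $B_{2r}(p_i)$ is orientable. Choose an orientation and define
$$
 w_i=\chi_i\,\Psi(u_{2,i},\dots,u_{n,i}),
$$
where $\chi_i$ are uniformly Lipschitz cutoffs, equal to $1$ on $B_r(p_i)$ and supported in $B_{2r}(p_i)$. Applying Lemma \ref{l:psi} in parallel frames along curves, we see that $w_i$ has bounded energy and
\be\label{e:w}
 |\nabla w_i|^2\le\sum_{j\ge2}|\nabla u_{j,i}|^2\quad\text{on }B_r(p_i).
\ee
Pass to a subsequence with $w_i\to w\in\cH$. On $B_r(p_i)$, the field $w_i$ is orthogonal to all $u_{j,i}$, and $|w_i|^2$ is the least eigenvalue of their Gram matrix. This matrix tends to the identity in $L^1$. Thus $w=\pm e_1$ almost everywhere on $B_r(p)$. The sign is constant, since $w\in H^1$.

Let $f$ be smooth and supported in $B_r(p)$. Then $f_i\to0$ uniformly outside $B_r(p_i)$, so \eqref{e:w} and Lemma \ref{l:loc} give
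$$
 \int f^2\big(|\nabla e_1|^2+V(e_1,e_1)\big)\le\sum_{j\ge2}\int f^2\big(|\nabla e_j|^2+V(e_j,e_j)\big).
$$
Concentrating $f$ at $p$, we obtain $V(e_1,e_1)\le\sum_{j\ge2}V(e_j,e_j)$ at $p$. As $e_1(p)$ is an arbitrary unit vector, $2V\le(\tr V)g$.
\end{proof}

\section{Concentration of the Ricci curvature}\label{sec:conc}

We now prove Theorem \ref{t:smooth}(2). The main step is the following proposition, which needs no curvature assumption. It removes a prescribed tensor from the Ricci curvature everywhere except on a set of small capacity, where the curvature goes up. Norms and integrals are taken with respect to $g$.

\begin{proposition}\label{p:conc}
Let $(M,g)$ be closed, and let $B$ be a continuous symmetric $2$-tensor with $0\le 2B\le(\tr B)g$. For every $\de>0$ there are a smooth metric $h$ and a Lipschitz function $\zeta:M\to[0,1]$ such that
\begin{enumerate}
\item[(a)] $|h-g|\le\de$;
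\item[(b)] $\Ric_h\ge\Ric_g-B-\de g$;
\item[(c)] $\int\zeta\,|\Ric_h-\Ric_g+B|\le\de$;
\item[(d)] $\int\big(|d\zeta|^2+1-\zeta\big)\le\de$.
\end{enumerate}
\end{proposition}

\subsection{Preparations and notations}

We call a continuous symmetric tensor \emph{simple} if its eigenvalues at each point $p$ are $c(p),c(p),0,\dots,0$ with $c(p)\ge0$. Fix a simple tensor $B$.

For $p\in M$, take normal coordinates $(x,y)\in\R^2\times\R^{n-2}$ at $p$ in which $B(p)=c(p)\,dx^2$. Here $dx^2$ is the Euclidean metric of $\R^2$. Project $\partial_{x^1},\partial_{x^2}$ to the normal bundle of $\{x=0\}$ and orthonormalize them to get fields $N_1(y),N_2(y)$. Change the coordinates by the map $(x,y)\mapsto(0,y)+x^1N_1(y)+x^2N_2(y)$. In the new coordinates $g$ is Euclidean at the origin, and
\be\label{e:coord}
 g=dx^2+\gamma(y)+O(r),\qquad r=|x|,
\ee
where $\gamma$ is the induced metric of $\{x=0\}$. The size of the chart and the $C^2$-norm of $g$ in it are controlled uniformly in $p$.

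We use the following parameters, to be chosen in this order: $\eta\in(0,\frac14)$ small, $\Lambda\ge1$ large, $\ep$ small, and $r_0<\eta\ep/4$. Put $\ell=\Lambda\ep\le1$, and define the cylinder and its core
$$
 Z=Z(p,\ep)=\{r\le\ep,\ |y|\le\ell\},\qquad Z_0=Z\cap\{r\le2r_0\}.
$$
Constants $C$ and $O(\cdot)$ may depend on $g$, $B$ and $\eta$, but not on $p,\Lambda,\ep,r_0$.

Next we define a family of metrics on $\R^2$. Fix smooth functions $\beta,\omega_0,q_0$ as follows:
\begin{itemize}
\item $0\le\beta\le1$, $\beta=1$ on $[\eta,1-\eta]$, and $\beta$ is supported in $(\eta/2,1)$;
\item $\omega_0$ is nondecreasing, equals $0$ on $[0,1]$ and equals $1$ on $[2,\infty)$;
\item $q_0$ is supported in $(\frac12,1)$ and has integral $1$.
\end{itemize}
Let $a=(\int\beta(s)s\,ds)^{-1}\in[2,4]$, and put
$$
 \omega(r)=\omega_0\Big(\frac r{r_0}\Big)\,a\int_{r/\ep}^\infty\beta(s)s\,ds,\qquad
 q(r)=\frac1\ep\,q_0\Big(\frac r\ep\Big)\int_0^\infty\omega,\qquad
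 \phi(r)=\int_0^r(\omega-q).
$$
For small $t\ge0$, define in polar coordinates
$$
 k_t=(1+tq)^2dr^2+(r-t\phi)^2d\theta^2 .
$$
This metric is Euclidean for $r\le r_0$ and near $\{r\ge\ep\}$. It is a cone of angle $2\pi(1-t)$, rounded at the tip and surrounded by a ring of negative curvature. The $j$-th derivatives of $q$ and $\phi/r$ are $O(r^{-j})$ for $j\le2$. Since $(r-t\phi)'=1+tq-t\omega$, the Gauss curvature of $k_t$ is
$$
 \kappa_t=\frac{t}{(r-t\phi)(1+tq)}\Big(\frac{\omega}{1+tq}\Big)' .
$$
For $r\le2r_0$ we have $q=0$ and $\omega'\ge0$. For $r\ge2r_0$ we have $\omega'=-a\beta(r/\ep)r/\ep^2$. Therefore
\be\label{e:kappa}
 \kappa_t\ge0\ \text{ for }r\le2r_0,\qquad
 \kappa_t=-\frac{ta}{\ep^2}\,\beta(r/\ep)+O\Big(\frac{t^2}{\ep^2}\Big)\ \text{ for }r\ge2r_0 .
\ee

\subsection{Construction of the metrics}

\begin{lemma}\label{l:cyl}
For every $\de>0$ there are $\eta,\Lambda,\ep_0$ with the following property. For all $p\in M$, $\ep\le\ep_0$ and $r_0<\eta\ep/4$, there is a smooth metric $h$ that equals $g$ outside a compact subset of the interior of $Z$, satisfies {\rm(a)} and {\rm(b)}, and obeys
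$$
 \int_{Z\setminus Z_0}|\Ric_h-\Ric_g+B|\le\de\vol(Z).
$$
\end{lemma}

\begin{proof}
Fix cutoffs $\chi_1,\chi_2$ with values in $[0,1]$, supported in the open unit ball of $\R^{n-2}$. We require that $\chi_1=1$ on the ball of radius $1-\eta$ and $\chi_2=1$ on the support of $\chi_1$. For $n=2$ both are equal to $1$. Put
$$
 \alpha=c(p)\ep^2/a,\qquad t=t(y)=\alpha\chi_1(y/\ell),\qquad b=k_{t(y)}-dx^2,\qquad h_1=g+b .
$$
The tensor $b$ is supported in the set $S\subset Z$ where $r\ge r_0$ and $y/\ell\in\operatorname{supp}\chi_1$. In Cartesian coordinates,
\be\label{e:b}
 |\partial_x^j\partial_y^lb|\le C\alpha\,r^{-j}\ell^{-l},\qquad j+l\le2 .
\ee

\emph{Step 1.} We claim that
\be\label{e:ric1}
 \Ric_{h_1}=\Ric_g+\kappa_tk_t+O\Big(\frac\alpha{\ell r}\Big)1_S .
\ee
In coordinates, $\Ric_g=R_1(g)[\partial^2g]+R_2(g)[\partial g,\partial g]$. Here $R_1(g)$ is linear, $R_2(g)$ is bilinear, and both depend smoothly on the matrix $g$. Substitute $g+b$ for $g$ and sort the terms.

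The terms with no derivative of $b$ add up to $\Ric_g+O(\alpha)$. The products of $\partial g$ and $\partial b$ are $O(\alpha/r)$. The terms containing a $y$-derivative of $b$ are $O(\alpha/(\ell r))$, by \eqref{e:b} and $r\le\ell$. What is left is
$$
 R_1(h_1)[\partial_x^2b]+R_2(h_1)[\partial_xb,\partial_xb].
$$
By \eqref{e:coord}, replacing $h_1$ by $k_t+\gamma(y)$ here costs $O(r\cdot\alpha/r^2)$. The result is the Ricci tensor of the product metric $k_t+\gamma$ with $t$ and $\gamma$ frozen, which is $\kappa_tk_t$. This proves \eqref{e:ric1}.

\emph{Step 2.} The error in \eqref{e:ric1} is unbounded and has no sign. We absorb it by a conformal change. Let $\sigma=(r^2+r_0^2)^{1/2}$. Its Euclidean Hessian $\partial^2\sigma$ is nonnegative, with trace between $1/\sigma$ and $2/\sigma$. Fix a cutoff $0\le\psi\le1$ that equals $1$ on $[0,\frac12]$ and is supported in $[0,1)$. Put
$$
 \chi=\chi_2(y/\ell)\psi(r/\ep),\qquad w=-\frac{L\alpha}\ell\,\chi\sigma,\qquad h=e^{2w}h_1 ,
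$$
where $L$ is a constant to be chosen. The Christoffel symbols of $h_1$ are $O(1+\frac\alpha r1_S)$, and $|dw|=O(L\alpha/\ell)$. So the Hessian of $w$ with respect to $h_1$ is
\be\label{e:hessw}
 \Hess w=-\frac{L\alpha}\ell\,\chi\,\partial^2\sigma+O\Big(\frac{L\alpha}{\ell\ep}\Big)+O\Big(\frac{L\alpha^2}{\ell r}\Big)1_S .
\ee
Recall that
$$
 \Ric_h-\Ric_{h_1}=-(n-2)(\Hess w-dw\otimes dw)-\big(\tr\Hess w+(n-2)|dw|^2\big)h_1 .
$$
For small $\ep$ the matrix $h_1$ is close to the identity. Then the first term of \eqref{e:hessw} contributes at least $\frac{L\alpha\chi}{2\ell\sigma}h_1$ to this difference. On $S\cap\{r\le\ep/2\}$ this is at least $\frac{L\alpha}{4\ell r}h_1$.

Choose $L$, depending only on the constant in \eqref{e:ric1}, so that half of this gain dominates the error in \eqref{e:ric1}. For small $\ep$ the other half dominates the contribution of the last term in \eqref{e:hessw}. For $r\ge\ep/2$, both errors are $O(\alpha/(\ell\ep))$. Finally, $\alpha/(\ell\ep)=O(1/\Lambda)$ and $|dw|^2=O(\ep^2/\Lambda^2)$. Altogether, on $Z$,
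\be\label{e:ric2}
 \Ric_h\ge\Ric_g+\kappa_tk_t-\frac C\Lambda\,g,\qquad
 |\Ric_h-\Ric_g-\kappa_tk_t|\le\frac{C\ep}{\Lambda r}.
\ee

\emph{Step 3.} Let $o(1)$ denote quantities that tend to $0$ with $\ep$, uniformly in $p$ and $r_0$. Clearly $|h-g|=o(1)$, and $B=c(p)\,dx^2+o(1)$ on $Z$. By \eqref{e:kappa}, $\kappa_tk_t\ge0$ on $Z_0$, and
$$
 \kappa_tk_t=-\chi_1(y/\ell)\beta(r/\ep)\,B+o(1)\quad\text{on }Z\setminus Z_0 .
$$
Since $B\ge0$, the first part of \eqref{e:ric2} gives (b) with error $C/\Lambda+o(1)$. The Euclidean averages of $1-\chi_1\beta$ and $\ep/r$ over $Z$ are at most $C_n\eta$ and $2$, respectively. So the second part of \eqref{e:ric2} bounds the integral in the lemma by
$$
 \big(C_n\eta\sup|B|+C/\Lambda+o(1)\big)\vol(Z).
$$
It remains to choose $\eta$, then $\Lambda$, and then $\ep_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:conc}]
It suffices to obtain (a)--(d) with a fixed multiple of $\de$ in place of $\de$.

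Suppose first that $B$ is simple. With $\Lambda$ fixed by Lemma \ref{l:cyl}, the cylinders $Z(p,\ep)$, $\ep\le\ep_0$, have bounded eccentricity. By the Vitali covering theorem, finitely many disjoint ones cover $M$ up to a set of volume at most $\de$. Their axes $\{r=0\}$ are compact pieces of submanifolds of codimension two. A logarithmic cutoff gives a function $\zeta$ that satisfies (d) and vanishes near the axes. Take $r_0$ so small that $\zeta=0$ on all the cores, and apply Lemma \ref{l:cyl} in each cylinder. Outside the cylinders $h=g$, so (b) holds there because $B\ge0$. This set contributes at most $\de\sup|B|$ to (c).

Next let $B=B_1+B_2$, where the proposition is known for $B_1$, and $B_2$ is simple. Take $(h,\zeta)$ for $g$ and $B_1$. Since $|h-g|\le\de$, there is a tensor $B_2'$ that is simple with respect to $h$ and satisfies $|B_2'-B_2|\le C\de$. Take $(h',\zeta')$ for $h$ and $B_2'$. We have
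$$
 \Ric_{h'}-\Ric_g+B=(\Ric_{h'}-\Ric_h+B_2')+(\Ric_h-\Ric_g+B_1)+(B_2-B_2').
$$
Hence $(h',\zeta\zeta')$ satisfies (a)--(d) for $g$ and $B$. By induction, the proposition holds for finite sums of simple tensors.

In general, if $B(p)\ne0$, the eigenvalues of $2B(p)/\tr B(p)$ form a point of the polytope $\{z\in[0,1]^n:\sum z_j=2\}$. Its vertices have two coordinates equal to $1$ and the others equal to $0$. So $B(p)$ is a nonnegative combination of orthogonal projections of rank two. Using local orthonormal frames and a partition of unity, we approximate $B$ uniformly by finite sums of simple tensors.
\end{proof}

\subsection{Upper bound for the potential}\label{s:upper}

Let $V\in\cV(g,K)$. Define $V_i(p)$ as the average over $B_{1/i}(p)$ of the parallel translates of $V$ to $p$. These tensors are continuous and uniformly bounded, and they tend to $V$ in $L^1$. The conditions \eqref{e:class} are convex and $\Ric_g$ is continuous, so
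$$
 0\le2V_i\le(\tr V_i)g,\qquad V_i\le\Ric_g-Kg+o(1).
$$
Let $(g_i,\zeta_i)$ be given by Proposition \ref{p:conc} for $B=V_i$ and $\de=1/i$. By (a) and (b), the sequence $M_i=(M,g_i)$ is $K$-admissible with limit $(M,g)$.

We realize this convergence by the identity maps. For $f\in\cA$, we have $f_i\to f$ uniformly and $\int|df_i|^2\to\int|df|^2$, and therefore $df_i\to df$ in $L^2(M,g)$. Weak convergence can be tested on multiples of such gradients. So the convergence of vector fields used in Section \ref{sec:general} is here the usual one in $L^2(M,g)$.

Take any subsequence to which Theorem \ref{t:general} applies, and let $W$ be its potential. We have to show that $W=V$. For a smooth field $u$, take $u_i\to u$ with $H_i(u_i)\to H(u)$. By \eqref{e:bochner} and (b),
$$
 Q_i(u_i)\le H_i(u_i)-\int(\Ric_g-V_i)(u_i,u_i)+o(1)\ \longrightarrow\ Q(u)+\int V(u,u).
$$
By Lemma \ref{l:gamma}(1), $W\le V$.

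\subsection{Lower bound for the potential}\label{s:lower}

Let $u$ be smooth with $|u|\le1$, and let $u_i\to u$ be optimal. The fiberwise projection to the unit ball is $1$-Lipschitz and commutes with parallel transport. So we may assume that $|u_i|_{g_i}\le1$. Put $v_i=\zeta_iu_i$. By (d), $v_i\to u$ and $Q_i(v_i)\le Q_i(u_i)+o(1)$. By (c),
$$
 \int\Ric_{g_i}(v_i,v_i)\ \longrightarrow\ \int(\Ric_g-V)(u,u).
$$
Now Proposition \ref{p:honda}(1) and \eqref{e:bochner} give
$$
 H(u)\le\liminf H_i(v_i)\le Q(u)+\int W(u,u)+\int(\Ric_g-V)(u,u).
$$
Since $H(u)=Q(u)+\int\Ric_g(u,u)$, we conclude that $W\ge V$.

\begin{proof}[Proof of Theorem \ref{t:smooth}(2)]
We have shown that every subsequence of $(M,g_i)$ has a further subsequence with potential $V$. Hence the whole sequence has potential $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rank}]
Suppose that $\Ric_g-Kg$ has rank at most one. Then so does every $V\in\cV(g,K)$, and the trace inequality forces $V=0$. Theorems \ref{t:general} and \ref{t:smooth}(1) give the convergence.

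Otherwise, let $c$ be the second largest eigenvalue of $\Ric_g-Kg$. It is positive on an open set. Let $\Pi$ be a measurable field of projections onto the span of two leading eigenvectors. Then $V=c\Pi$ is a nonzero element of $\cV(g,K)$. By Theorem \ref{t:smooth}(2) and the last claim of Theorem \ref{t:general}, the convergence fails.
\end{proof}

\begin{remark}\label{r:convex}
Let $M\subset\R^{n+1}$ be a smooth closed convex hypersurface enclosing the origin. Approximate it by the boundary of a convex polytope, mollify the Minkowski functional of the polytope at a very small scale, and take the unit level set. This is a smooth convex hypersurface. Away from a small neighborhood of the $(n-2)$-faces it is locally a cylinder over a plane curve, and hence flat. Pulled back to $M$ by the radial projection, its metric satisfies (a)--(d) with $B=\Ric_g$. Sections \ref{s:upper} and \ref{s:lower} use only these properties. So there are metrics of nonnegative sectional curvature, converging uniformly to $g$, whose connection Laplacian spectra converge to the \emph{Hodge} spectrum of $M$.
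\end{remark}

\section{Stability of the $\rho$-connection Laplacian}\label{sec:rho}

We turn to Theorem \ref{t:rho}. The point is that parallel transport converges in measure, although the covariant derivatives need not converge strongly in $L^2$.

Let $F=(f^1,\dots,f^m):M\to\R^m$ be an isometric embedding, and let $F_i=(f^1_i,\dots,f_i^m)$ as in Section \ref{sec:general}. Write $T=dF$ and $T_i=dF_i$. Extend the second fundamental form of $F$ to a smooth, compactly supported family $A(z)$, $z\in\R^m$, of bilinear maps $\R^m\times\R^m\to\R^m$, so that $A(F)(\xi,\xi')=\Hess F(T^*\xi,T^*\xi')$.

\begin{lemma}\label{l:hess}
We have $\|T_i^*T_i-I\|_{L^2}\to0$. The functions
$$
 E_i=\big|\Hess F_i-A(F_i)(T_i\,\cdot\,,T_i\,\cdot\,)\big|
$$
tend to $0$ in $L^1(M_i)$.
\end{lemma}

\begin{proof}
Put $s_i^{ab}=\langle\nabla f_i^a,\nabla f_i^b\rangle$. On $M$, write $\langle\nabla f^a,\nabla f^b\rangle=\Sigma^{ab}(F)$ with $\Sigma^{ab}$ smooth on $\R^m$. Then $d_i=s_i^{ab}-\Sigma^{ab}(F_i)$ tends to $0$ in $L^2$. Since $\dim M_i=n$,
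$$
 |T_i^*T_i-I|^2=\sum_{a,b}(s_i^{ab})^2-2\sum_as_i^{aa}+n .
$$
The same expression vanishes on $M$, and the first claim follows.

For $f\in\cA$, the Bochner formula bounds the negative part of $\Delta|\nabla f_i|^2$ in $L^1$. As the integral of a Laplacian is zero, $\Delta|\nabla f_i|^2$ is bounded in $L^1$. By polarization, so is $\Delta d_i$. Moreover, $d_i$ is bounded in $H^1$. Following \cite{BM}, we test $\Delta d_i$ against the truncation of $d_i$ at levels $\pm\tau$ and get $\int_{\{|d_i|<\tau\}}|\nabla d_i|^2\le C\tau$. Therefore
$$
 \int|\nabla d_i|\le C\sqrt\tau+C\vol\big(\{|d_i|\ge\tau\}\big)^{1/2}
$$
for every $\tau>0$, and so $\nabla d_i\to0$ in $L^1$. Now use the identity
$$
 2\Hess f_i^a(\nabla f_i^b,\nabla f_i^c)=\langle\nabla s_i^{ab},\nabla f_i^c\rangle+\langle\nabla s_i^{ac},\nabla f_i^b\rangle-\langle\nabla s_i^{bc},\nabla f_i^a\rangle
$$
and the same identity on $M$. They show that $\Hess F_i(T_i^*\cdot,T_i^*\cdot)-A(F_i)\to0$ in $L^1$. Evaluate this on the image of $T_i$. The result differs from the tensor defining $E_i$ by at most $C|\Hess F_i|\,|T_i^*T_i-I|$, which also tends to $0$ in $L^1$.
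\end{proof}

By the Skorokhod representation theorem, there are random points $x_i\in M_i$ and $x\in M$ on one probability space $\Omega$, uniformly distributed and such that $x_i\to x$ almost surely. Let $(y_i,y)$ be an independent copy of $(x_i,x)$. Let $U_i:TM_i\to\R^m$ be a measurable choice of the isometric factor in the polar decomposition of $T_i$. Define matrix-valued kernels on $\Omega\times\Omega$ by
$$
 G_i=1_{\{d(x_i,y_i)<\rho\}}\,U_i(x_i)P_{x_iy_i}U_i(y_i)^*,\qquad
 G=1_{\{d(x,y)<\rho\}}\,T(x)P_{xy}T(y)^* .
$$

\begin{lemma}\label{l:kernel}
$G_i\to G$ in $L^2(\Omega\times\Omega)$.
\end{lemma}

\begin{proof}
Let $\gamma_i:[0,1]\to M_i$ be the minimizing geodesic from $y_i$ to $x_i$. By the segment inequality \cite{CC0} and Lemma \ref{l:hess}, $\int_0^1E_i(\gamma_i(t))\,dt\to0$ in probability. Pass to a subsequence along which this holds almost surely, as do
$$
 T_i^*T_i\to I\ \text{ at $x_i$ and $y_i$},\qquad T_iT_i^*(y_i)\to TT^*(y).
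$$
Then also $U_i-T_i\to0$ at $x_i$ and $y_i$. Almost surely $d(x,y)\ne\rho$, and the case $d(x,y)>\rho$ is trivial. So fix a sample with $d(x,y)<\rho$.

For $\xi\in\R^m$, let $\xi_i$ be the parallel field along $\gamma_i$ with initial value $U_i(y_i)^*\xi$. The curves $c_i=F_i\circ\gamma_i$ and $z_i=T_i\xi_i$ in $\R^m$ satisfy
$$
 c_i''=A(c_i)(c_i',c_i')+O(E_i\circ\gamma_i),\qquad
 z_i'=A(c_i)(c_i',z_i)+O(E_i\circ\gamma_i).
$$
Hence $c_i'$ and $z_i$ are bounded and equicontinuous. Any limit $(c,z)$ solves the same equations without the errors, and $c$ lies in $F(M)$. So $c$ is the image of a geodesic from $y$ to $x$. Its speed is $\lim|T_i\gamma_i'(0)|=d(x,y)$, so it is the unique minimizing geodesic. The equation for $z$ is that of parallel transport, and $z(0)=TT^*(y)\xi$. Thus $z(1)=G\xi$, while $z_i(1)=G_i\xi+o(1)$.

This proves almost sure convergence along a subsequence of any given subsequence. The kernels are bounded, and the lemma follows.
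\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rho}]
We drop the constant factor in \eqref{e:rho}. Then $\Delta^\rho$ on $M_i$ is the multiplication by $a_i=\vol(B_\rho(\cdot))$ minus a Hilbert--Schmidt operator. So its essential spectrum starts at $\min a_i$. By volume convergence, $a_i$ tends uniformly to the corresponding function $a$ on $M$.

Fix $\la<\min a$. By the Birman--Schwinger principle, for large $i$ the number of eigenvalues of $\Delta^\rho$ on $M_i$ below $\la$ equals the number of eigenvalues greater than $1$ of the integral operator with kernel
$$
 (a_i(x)-\la)^{-1/2}\,1_{\{d(x,y)<\rho\}}P_{xy}\,(a_i(y)-\la)^{-1/2}.
$$
This operator has the same nonzero eigenvalues as the operator on $L^2(\Omega,\R^m)$ with kernel
$$
 \vol(M_i)\,(a_i(x_i)-\la)^{-1/2}\,G_i\,(a_i(y_i)-\la)^{-1/2}.
$$
By Lemma \ref{l:kernel}, these operators converge in the Hilbert--Schmidt norm to the one associated with $M$. Hence the eigenvalue counting functions converge at every $\la<\min a$ that is not an eigenvalue of $\Delta^\rho$ on $M$. Since also $\min a_i\to\min a$, all min-max values converge.
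\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} L. Ambrosio, S. Honda, \emph{New stability results for sequences of metric measure spaces with uniform Ricci bounds from below}, in: Measure theory in non-smooth spaces, De Gruyter, 2017, 1--51.

\bibitem{BM} L. Boccardo, F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992).

\bibitem{BIKL} D. Burago, S. Ivanov, Y. Kurylev, J. Lu, \emph{Approximations of the connection Laplacian spectra}, Math. Z. 301 (2022).

\bibitem{Ch} J. Cheeger, \emph{A vanishing theorem for piecewise constant curvature spaces}, in: Curvature and topology of Riemannian manifolds, Lecture Notes in Math. 1201, Springer, 1986.

\bibitem{CC0} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{CC1} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

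\bibitem{CC3} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. III}, J. Differential Geom. 54 (2000).

\bibitem{CF} M. Christ, S. Fu, \emph{Compactness in the $\bar\partial$-Neumann problem, magnetic Schr\"odinger operators, and the Aharonov--Bohm effect}, Adv. Math. 197 (2005).

\bibitem{CM} D. Cioranescu, F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the mathematical modelling of composite materials, Birkh\"auser, 1997.

\bibitem{GT} F. Galaz-Garc\'ia, L. Tadman, \emph{Spectral convergence under a uniform lower sectional curvature bound}, arXiv:2612.31032.

\bibitem{G} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018), no. 1196.

\bibitem{Han} B.-X. Han, \emph{Ricci tensor on $\mathrm{RCD}^*(K,N)$ spaces}, J. Geom. Anal. 28 (2018).

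\bibitem{H15} S. Honda, \emph{Ricci curvature and $L^p$-convergence}, J. Reine Angew. Math. 705 (2015).

\bibitem{H17} S. Honda, \emph{Spectral convergence under bounded Ricci curvature}, J. Funct. Anal. 273 (2017).

\bibitem{H26} S. Honda, \emph{Spectral convergence of the Hodge Laplacian on one-forms with Ricci curvature bounded below}, arXiv:2612.27882.

\bibitem{KM} V. Kapovitch, A. Mondino, \emph{On the topology and the boundary of $N$-dimensional $\mathrm{RCD}(K,N)$ spaces}, Geom. Topol. 25 (2021).

\bibitem{KS} K. Kuwae, T. Shioya, \emph{Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry}, Comm. Anal. Geom. 11 (2003).

\bibitem{Leb} N. Lebedeva, \emph{Compactness and bi-Lipschitz stability of Alexandrov spaces}, arXiv:2612.29362.

\bibitem{Lo} J. Lohkamp, \emph{Metrics of negative Ricci curvature}, Ann. of Math. 140 (1994).

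\bibitem{P} A. Petrunin, \emph{Polyhedral approximations of Riemannian manifolds}, Turkish J. Math. 27 (2003).

\end{thebibliography}

\end{document}
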